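\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hz}{\mathcal{H}_0}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\rayl}{\mathcal{R}}
\newcommand{\VI}{V_{\mathrm I}}

\title{The graph $\infty$-Laplacian and packing radii: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Deidda, Burger, Putti, and Tudisco that relates the $\infty$-Laplacian spectrum of a weighted graph to its packing radii. The theorem bounds the $k$-th variational $\infty$-eigenvalue from above by the reciprocal of the $k$-th packing radius, with equality for $k=1,2$, and from below by the reciprocal of the radius indexed by the nodal count of a limit eigenfunction. First, we rewrite the three-case limit eigenvalue equation as a single equality between two maxima. In this form it follows from the $p$-Laplacian equation by taking roots, and the lower bound follows by choosing one extremal node in each nodal domain. The upper bound comes from an odd Lipschitz extension formula, with no case analysis. In the second part, the same equality gives both directions of the comparison between the limit equation and the generalized $\infty$-eigenvalue problem.
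\end{abstract}

\section{Introduction}

This paper concerns the eigenpairs of the $\infty$-Laplacian on a finite weighted graph and the metric information that they carry. On Euclidean domains the subject goes back to Juutinen, Lindqvist, and Manfredi \cite{JLM} and to Juutinen and Lindqvist \cite{JL}, who expressed the first two eigenvalues through the radii of inscribed balls. Related results hold for the Neumann problem \cite{EKNT}, for nonlocal operators \cite{LL}, and on metric measure spaces \cite{Mitsuishi}.

The theory on graphs is due to Deidda, Burger, Putti, and Tudisco \cite{DBPT}. Let $\lambda_k(\Delta_p)$ be the $k$-th variational eigenvalue of the $p$-Laplacian, let $f_k\neq0$ be a limit of corresponding eigenfunctions as $p\to\infty$, and let $\Nc(f_k)$ be its number of nodal domains. Their main result \cite[Theorem 3.10, Corollary 3.11, and Theorem 4.2]{DBPT} is that $\lambda_k(\Delta_p)^{1/p}$ tends to the variational $\infty$-eigenvalue $\Lambda_k$, and that
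\begin{equation}\label{eq:main}
  \frac{1}{R_{\Nc(f_k)}}\le\Lambda_k\le\frac1{R_k},
  \qquad
  \Lambda_1=\frac1{R_1},\qquad \Lambda_2=\frac1{R_2},
\end{equation}
where $R_k$ is the $k$-th packing radius. The lower bound holds for every solution of a limit eigenvalue equation, recalled in \eqref{eq:limit} below. They also prove that
\begin{equation}\label{eq:chain}
  \left\{\begin{array}{c}\text{limits of}\\ p\text{-eigenpairs}\end{array}\right\}
  \subsetneq
  \left\{\begin{array}{c}\text{solutions of}\\ \text{the limit equation}\end{array}\right\}
  \subsetneq
  \left\{\begin{array}{c}\text{generalized}\\ \infty\text{-eigenpairs}\end{array}\right\},
\end{equation}
and that a generalized eigenpair solves the limit equation on a subgraph. Deidda, Tudisco, and Zhang \cite[Section 8.1]{DTZ} revisit \eqref{eq:main} and add a variant for generalized eigenfunctions.

We prove \eqref{eq:main}, \eqref{eq:chain}, and the subgraph statement, for arbitrary weights and with or without boundary. The statements belong to \cite{DBPT}, and our contribution is to simplify their proofs in two ways.

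The first is to write the limit equation as
\begin{equation}\label{eq:balance}
  \max\{D^-f(u),\,\Lambda f(u)^-\}=\max\{D^+f(u),\,\Lambda f(u)^+\},
\end{equation}
where $D^-f(u)$ and $D^+f(u)$ are the steepest downward and upward slopes of $f$ at $u$. In \cite{DBPT} the limit equation is derived sign by sign, by studying a ratio of norms. The nodal bound is then reached by identifying $\Lambda$ with a Rayleigh quotient, constructing shortest paths along which $f$ is linear, and moving to an auxiliary graph with subdivided and reweighted edges. Here \eqref{eq:balance} is obtained by taking roots of two sums of nonnegative terms. The nodal bound follows from one slope estimate, which applies along every path, so no path or graph has to be constructed.

The second concerns the upper bound, which \cite{DBPT} obtains by estimating linear combinations of cones on three types of edges. We use instead that $k$ nodes are the centers of a packing of radius $r$ exactly when every assignment of values in $[-r,r]$ to them, with zero on the boundary, is $1$-Lipschitz. The mean of the largest and the smallest Lipschitz extension is odd in the data, and this gives the test set at once.

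Several ingredients are borrowed. Separating positive and negative differences before letting $p\to\infty$ is standard for nonlocal operators \cite{CLM,LL} and is done in \cite{DBPT}. For $f>0$, equation \eqref{eq:balance} is the graph version of the equation of Lindgren and Lindqvist \cite{LL}. A different case-free form of the Euclidean equation appears in \cite{BBT}, and the analogous condition on arc weights is called max-balancing \cite{SS}. The two extensions are those of McShane and Whitney \cite{McShane,Whitney}, and their mean is familiar in Lipschitz interpolation \cite{vLB}. From \cite{DBPT} we keep the ideas of following steepest edges and of placing zeros inside edges. We also keep its comparison of norms, and the odd function used in the shorter of its two proofs of $\Lambda_2\ge1/R_2$. No result of these papers is assumed.

\section{Notation and Preliminaries}

\subsection{Graphs and packings}
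Let $(V,E,\omega)$ be a finite connected undirected graph with at least two nodes. The set $E$ contains both orientations of each edge, and the edge $u\sim v$ has weight $\omega_{uv}=\omega_{vu}>0$ and length $1/\omega_{uv}$. Fix a possibly empty boundary $B\subsetneq V$, put $\VI=V\setminus B$, and let $\Hz$ be the space of real functions on $V$ that vanish on $B$. We write $d$ for the shortest path distance and $d_B$ for the distance to $B$, with $d_B=\infty$ if $B=\emptyset$. Throughout, $t^\pm=\max\{\pm t,0\}$, $1/0=\infty$, and $1/\infty=0$.

\begin{definition}[Packing radius]
  The nodes $u_1,\dots,u_k\in\VI$ form an \emph{$r$-packing} if $d_B(u_i)\ge r$ for all $i$ and $d(u_i,u_j)\ge2r$ for all $i\ne j$. For $1\le k\le|\VI|$, the radius $R_k$ is the largest $r\in(0,\infty]$ for which an $r$-packing of $k$ nodes exists.
\end{definition}

The gradient and the slopes of $f\in\Hz$ are
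\[
  \nabla f(u,v)=\omega_{uv}\big(f(v)-f(u)\big),\qquad
  D^\pm f(u)=\max_{v\sim u}\nabla f(u,v)^\pm,\qquad
  Df=\max\{D^+f,D^-f\}.
\]
Node and edge functions carry the norms $\|f\|_p^p=\sum_{V}|f|^p$ and $\|G\|_p^p=\frac12\sum_{E}|G|^p$, and the maximum norm for $p=\infty$. Summing along a shortest path gives
\begin{equation}\label{eq:lip}
  |f(u)-f(v)|\le\|\nabla f\|_\infty\, d(u,v).
\end{equation}
Conversely, a $1$-Lipschitz function has $\|\nabla f\|_\infty\le1$, because $d(u,v)\le1/\omega_{uv}$ for $u\sim v$. A \emph{nodal domain} of $f$ is a connected component of the subgraph induced by $\{f>0\}$ or by $\{f<0\}$, and $\Nc(f)$ is the number of nodal domains.

\subsection{Variational eigenvalues}
For $1<p<\infty$, a \emph{$p$-eigenpair} $(f,\lambda)$ consists of $f\in\Hz\setminus\{0\}$ and $\lambda\ge0$ with
\begin{equation}\label{eq:peig}
  \sum_{v\sim u}\omega_{uv}^p|f(u)-f(v)|^{p-2}\big(f(u)-f(v)\big)=\lambda|f(u)|^{p-2}f(u)
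  \qquad\text{for all }u\in\VI.
\end{equation}

\begin{definition}[Variational eigenvalues]
  Let $\Fc_k$ be the family of compact symmetric sets $A\subset\Hz\setminus\{0\}$ of Krasnoselskii genus at least $k$. This means that $A\neq\emptyset$ and every odd continuous map $A\to\R^{k-1}$ has a zero. With $\rayl_p(f)=\|\nabla f\|_p/\|f\|_p$, set
  \[
    \lambda_k(\Delta_p)^{1/p}=\inf_{A\in\Fc_k}\max_{A}\rayl_p,
    \qquad
    \Lambda_k=\inf_{A\in\Fc_k}\max_{A}\rayl_\infty .
  \]
\end{definition}

Requiring $A$ to lie in a unit sphere, as in \cite{DBPT}, gives the same numbers, since radial projection is odd, continuous, and preserves $\rayl_p$.

The only outside result needed for \eqref{eq:main} is the one that computes the genus of a sphere, namely the Borsuk--Ulam theorem \cite{Matousek}: \emph{every odd continuous map from the boundary of the cube $[-r,r]^k$ to $\R^{k-1}$ has a zero}. For $k=2$ this is the intermediate value theorem.

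\section{The $\infty$-limit eigenvalue problem}

With $\Delta_\infty f=D^-f-D^+f$, the limit equation of \cite{DBPT} at a node $u$ is
\begin{equation}\label{eq:limit}
  0=\begin{cases}
    \min\{Df(u)-\Lambda f(u),\ \Delta_\infty f(u)\}&\text{if }f(u)>0,\\
    \Delta_\infty f(u)&\text{if }f(u)=0,\\
    \max\{-Df(u)-\Lambda f(u),\ \Delta_\infty f(u)\}&\text{if }f(u)<0.
  \end{cases}
\end{equation}
We call $(f,\Lambda)$ a \emph{solution} if $f\in\Hz\setminus\{0\}$, $\Lambda\ge0$, and \eqref{eq:limit} holds at every $u\in\VI$.

\subsection{The limit equation as a balance of slopes}
We first remove the three cases, and then pass to the limit.

\begin{lemma}\label{lem:balance}
  For $\Lambda\ge0$, equations \eqref{eq:limit} and \eqref{eq:balance} are equivalent at each node $u$.
\end{lemma}
\begin{proof}
  Both are invariant under $f\mapsto-f$, and both say $D^-f(u)=D^+f(u)$ if $f(u)=0$. If $f(u)>0$, each of them forces $Df(u)=D^-f(u)$, and then the minimum in \eqref{eq:limit} equals $D^-f(u)-\max\{D^+f(u),\Lambda f(u)\}$.
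\end{proof}

\begin{theorem}\label{thm:limit}
  Let $(f_j,\lambda_j)$ be $p_j$-eigenpairs with $p_j\to\infty$, $f_j\to f\neq0$, and $\lambda_j^{1/p_j}\to\Lambda$. Then $(f,\Lambda)$ is a solution.
\end{theorem}
\begin{proof}
  Put $q=p_j-1$ and move every negative term of \eqref{eq:peig} to the opposite side:
  \[
    \sum_{v\sim u}\omega_{uv}\big(\nabla f_j(u,v)^-\big)^q+\lambda_j\big(f_j(u)^-\big)^q
    =\sum_{v\sim u}\omega_{uv}\big(\nabla f_j(u,v)^+\big)^q+\lambda_j\big(f_j(u)^+\big)^q .
  \]
  Take $q$-th roots. The root of a sum of $N$ nonnegative terms is within a factor $N^{1/q}\to1$ of the root of its largest term. Since $\omega_{uv}^{1/q}\to1$ and $\lambda_j^{1/q}\to\Lambda$, the limit is \eqref{eq:balance}.
\end{proof}

\subsection{Nodal domains and packing radii}
The nodal bound uses the equation only through the following estimate.

\begin{lemma}\label{lem:center}
  Let $(f,\Lambda)$ be a solution. Each nodal domain $\Omega$ contains a node $x$ such that $Df\le\Lambda|f(x)|$ on $\Omega$.
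\end{lemma}
\begin{proof}
  We may assume $f>0$ on $\Omega$, so that $Df=\max\{D^+f,\Lambda f\}$ there by \eqref{eq:balance}. Among the maximizers of $Df$ in $\Omega$, choose $x$ with $f(x)$ largest. If $Df(x)>\Lambda f(x)$, then $D^+f(x)=Df(x)>0$, so an edge of this slope rises from $x$ to some node $v$. But then $v\in\Omega$, $Df(v)\ge Df(x)$, and $f(v)>f(x)$, against the choice of $x$.
\end{proof}

\begin{theorem}\label{thm:nodal}
  Let $(f,\Lambda)$ be a solution. The nodes given by Lemma~\ref{lem:center}, one for each nodal domain, form a $(1/\Lambda)$-packing. In particular, $\Lambda\ge1/R_{\Nc(f)}$.
\end{theorem}
\begin{proof}
  Let $x$ be the node chosen in $\Omega$. Parametrize any path from $x$ by length, and interpolate $f$ linearly along its edges. Up to the first zero of the interpolant, the path uses only edges with an endpoint in $\Omega$, where the slope is at most $\Lambda|f(x)|$ in absolute value. As the initial value is $f(x)$, every zero lies at length at least $1/\Lambda$ from the start.

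  A path from $x$ to $B$ ends in a zero, so $d_B(x)\ge1/\Lambda$. A path from $x$ to another chosen node $x'$ also contains a zero, since otherwise $x$ and $x'$ would lie in the same nodal domain. This zero is at length at least $1/\Lambda$ from both ends, so $d(x,x')\ge2/\Lambda$.
\end{proof}

We can now prove the main theorem. Only its last assertion depends on the preceding results of this section.

\begin{theorem}\label{thm:main}
  For $1\le k\le|\VI|$,
  \[
    \lim_{p\to\infty}\lambda_k(\Delta_p)^{1/p}=\Lambda_k\le\frac1{R_k},
  \]
  with equality for $k=1,2$. Moreover, if $f_k\ne0$ is a limit of eigenfunctions for $\lambda_k(\Delta_{p_j})$, where $p_j\to\infty$, then $\Lambda_k\ge1/R_{\Nc(f_k)}$.
\end{theorem}
\begin{proof}
  \emph{Convergence.} Comparing each $p$-norm with the maximum norm gives
  \[
    |\VI|^{-1/p}\,\rayl_\infty\le\rayl_p\le(|E|/2)^{1/p}\,\rayl_\infty ,
  \]
  and these inequalities pass to the min-max values.

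  \emph{Upper bound.} Let $u_1,\dots,u_k$ be an $r$-packing with $0<r<\infty$. Regard a point $a$ on the boundary of $[-r,r]^k$ as a function on $Y=B\cup\{u_1,\dots,u_k\}$, equal to $a_i$ at $u_i$ and to $0$ on $B$. By the definition of a packing, $a$ is $1$-Lipschitz on $Y$. For $u\in V$ set
  \[
    g_a(u)=\tfrac12\min_{y\in Y}\big(a(y)+d(u,y)\big)+\tfrac12\max_{y\in Y}\big(a(y)-d(u,y)\big).
  \]
  The minimum and the maximum are both $1$-Lipschitz in $u$, and both equal $a(u)$ when $u\in Y$. Hence $g_a\in\Hz$, $\|\nabla g_a\|_\infty\le1$, and $\|g_a\|_\infty\ge r$. The map $a\mapsto g_a$ is odd and continuous, so its image belongs to $\Fc_k$ by the Borsuk--Ulam theorem. Thus $\Lambda_k\le1/r$.

  \emph{Equality for $k=1,2$.} Let $A\in\Fc_k$. If $k=1$, take any $f\in A$ and a node with $|f(u_1)|=\|f\|_\infty$. If $k=2$, the odd continuous function $f\mapsto\max f+\min f$ vanishes at some $f\in A$, and we take nodes with $f(u_1)=-f(u_2)=\|f\|_\infty$. By \eqref{eq:lip}, the chosen nodes form a $(1/\rayl_\infty(f))$-packing. Thus $\max_A\rayl_\infty\ge1/R_k$.

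  \emph{Lower bound.} The pair $(f_k,\Lambda_k)$ is a solution by Theorem~\ref{thm:limit}, so Theorem~\ref{thm:nodal} applies.
\end{proof}

\begin{remark}
  The introduction of \cite{DBPT} mentions $\Nc(f_2)=2$ as a step towards $\Lambda_2=1/R_2$. The proof there uses only $\Nc(f_2)\ge2$, and the exact count can fail. On the star with three leaves, unit weights, and $B=\emptyset$, we have $\rayl_p=1$ on the three-dimensional space of functions vanishing at the center. Every $A\in\Fc_2$ meets this space, so $\lambda_2(\Delta_p)=1$. The function in this space with leaf values $1,1,-2^{1/(p-1)}$ is an eigenfunction, and its limit has three nodal domains.
\end{remark}

\section{The generalized $\infty$-eigenvalue problem}

We turn to \eqref{eq:chain}, whose first inclusion is Theorem~\ref{thm:limit}. Recall that a linear functional $\ell$ is a subgradient of a seminorm $N$ at $f$ exactly when $\ell\le N$ everywhere and $\ell(f)=N(f)$.

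\begin{definition}[Generalized $\infty$-eigenpair]
  A pair with $f\in\Hz\setminus\{0\}$ and $\Lambda\ge0$ is a \emph{generalized $\infty$-eigenpair} if the seminorms $g\mapsto\|\nabla g\|_\infty$ and $g\mapsto\Lambda\|g\|_\infty$ on $\Hz$ have a common subgradient at $f$. In particular, $\|\nabla f\|_\infty=\Lambda\|f\|_\infty$.
\end{definition}

For a solution, a single difference quotient serves as the common subgradient, and no description of the subdifferentials is needed.

\begin{theorem}\label{thm:inclusion}
  Every solution $(f,\Lambda)$ is a generalized $\infty$-eigenpair.
\end{theorem}
\begin{proof}
  Scale $f$ so that $f(x)=\|f\|_\infty=1$ at some node $x$. Every edge of nonzero slope meets a nodal domain, so Lemma~\ref{lem:center} and \eqref{eq:balance} give
  \[
    \Lambda\le D^-f(x)\le\|\nabla f\|_\infty\le\Lambda .
  \]
  If $\Lambda=0$, take $\ell=0$. Otherwise descend from $x$ along edges of slope $\Lambda$ for as long as possible. The descent stops at a node $w$, after a length $t>0$ with $\Lambda t=1-f(w)$. If $w\in B$, then $\Lambda t=1$. If $w\in\VI$, then $D^-f(w)<\Lambda=D^+f(w)$, so \eqref{eq:balance} forces $f(w)=-1$ and $\Lambda t=2$. In both cases the functional
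  \[
    \ell(g)=\frac{g(x)-g(w)}{t}
  \]
  satisfies $\ell(g)\le\Lambda\|g\|_\infty$ on $\Hz$. Also $\ell(g)\le\|\nabla g\|_\infty$ by \eqref{eq:lip}, and both inequalities are equalities at $g=f$.
\end{proof}

For the converse, let $(f,\Lambda)$ be a generalized $\infty$-eigenpair and put $L=\|\nabla f\|_\infty=\Lambda\|f\|_\infty$. If $L=0$, then \eqref{eq:balance} holds everywhere, so assume $L>0$. Following \cite{DBPT}, we call $\mu_{uv}=\mu_{vu}\ge0$ and $\nu_u\ge0$ \emph{admissible densities} if $\mu$ is supported where $|\nabla f|=L$, $\nu$ is supported where $\Lambda|f|=L$, $\|\mu\nabla f\|_1=\|\nu f\|_1=1$, and
\begin{equation}\label{eq:densities}
  -\sum_{v\sim u}\mu_{uv}\,\omega_{uv}\nabla f(u,v)=\nu_u\,\Lambda f(u)\qquad\text{for all }u\in\VI.
\end{equation}
Such densities exist. Indeed, the subgradients of a finite maximum of linear functionals are the convex combinations of those that attain the maximum \cite[Chapter D]{HUL}. The common subgradient can therefore be written as
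\[
  \ell(g)=\tfrac12\sum_E\mu\,\nabla f\,\nabla g=\Lambda\sum_{\VI}\nu fg,
\]
with $\mu$ and $\nu$ supported and normalized as above. Taking for $g$ the indicator of $u$ gives \eqref{eq:densities}.

\begin{theorem}\label{thm:converse}
  Let $(f,\Lambda)$ be a generalized $\infty$-eigenpair with admissible densities $(\mu,\nu)$. Then \eqref{eq:limit} holds at every $u\in\VI$ that lies on an edge where $\mu>0$.
\end{theorem}
\begin{proof}
  Separate the signs in \eqref{eq:densities}:
  \[
    \sum_{v\sim u}\mu_{uv}\,\omega_{uv}\nabla f(u,v)^-+\nu_u\,\Lambda f(u)^-
    =\sum_{v\sim u}\mu_{uv}\,\omega_{uv}\nabla f(u,v)^++\nu_u\,\Lambda f(u)^+ .
  \]
  By hypothesis one side is positive, hence both are. By the support conditions, each maximum in \eqref{eq:balance} then has an entry equal to $L$. No entry exceeds $L$, so \eqref{eq:balance} holds.
\end{proof}

The proof is unchanged if the slopes $D^\pm f(u)$ are computed in any subgraph that contains the support of $\mu$. Finally, one graph with four nodes shows that both inclusions in \eqref{eq:chain} can be strict.

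\begin{example}
  Take the path $b_1\sim u_1\sim u_2\sim b_2$ with unit weights and $B=\{b_1,b_2\}$. Let $\Lambda=1$, $f(u_1)=1$, and $f(u_2)=s\in[0,1)$. The functional $\ell(g)=g(u_1)$ shows that $(f,\Lambda)$ is a generalized $\infty$-eigenpair. Equation \eqref{eq:balance} holds at $u_1$ and reads $s=\max\{1-s,s\}$ at $u_2$. Hence $(f,\Lambda)$ is a solution exactly when $s\ge1/2$.

  However, $f$ is never a limit of $p$-eigenfunctions. If such an eigenfunction has values $\alpha,\beta$ at $u_1,u_2$, adding its two equations \eqref{eq:peig} gives $(\lambda-1)(|\alpha|^{p-2}\alpha+|\beta|^{p-2}\beta)=0$. So either $\beta=-\alpha$, or $\lambda=1$, in which case \eqref{eq:peig} gives $\beta=\alpha$. Thus $|\alpha|=|\beta|$, whereas $s<1$.
\end{example}

\section{Conclusions and future directions}

The packing bounds of \cite{DBPT} follow from an extremal choice in the balance equation \eqref{eq:balance} and from an odd extension formula (Theorems~\ref{thm:nodal} and~\ref{thm:main}). The balance equation also accounts for the relations among the three notions of $\infty$-eigenpair (Theorems~\ref{thm:limit}, \ref{thm:inclusion}, and~\ref{thm:converse}). The extension formula uses only the metric, while Lemma~\ref{lem:center} and the descent in Theorem~\ref{thm:inclusion} use the finiteness of the graph. It would be interesting to know whether these two steps have Euclidean counterparts that give the second inclusion of \eqref{eq:chain}, a question raised in \cite{DBPT}.

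\end{document}
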